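\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gerstenhaber algebra structure on the Hochschild cohomology of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for the Hochschild cohomology $\HH^*(A)$ of an arbitrary finite dimensional monomial algebra $A$. Working on the universal cover of the quiver, we show that cup products of three or more classes are governed by the Nakayama algebras attached to the oriented cycles, and that this fails for two classes. In characteristic zero we obtain the cup product and the Lie bracket modulo the fourth socle: only finitely many cycles survive, and each contributes an algebra of Witt type. In any characteristic we determine the even cohomology ring modulo nilpotence in terms of the bound quiver.
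\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and let $A=kQ/I$, where $Q$ is a finite connected quiver and $I$ is an admissible ideal. The algebra $A$ is {\bf monomial} when $I$ is generated by paths. String algebras, gentle algebras, Nakayama algebras and truncated quiver algebras are all of this kind.

The cup product and the Lie bracket make $\HH^*(A)=\bigoplus_{n\ge0}\HH^n(A)$ a {\bf Gerstenhaber algebra}~\cite{G}. For a monomial algebra each group can be computed from Bardzell's resolution~\cite{B}, but the operations have mostly been studied one family at a time: radical square zero algebras~\cite{C}, truncated quiver algebras~\cite{ACT}, self-injective Nakayama algebras~\cite{EH,BIKLZ}, quadratic string algebras~\cite{RR} and gentle algebras~\cite{CSSS}. Our starting point is the work of Redondo and Rom\'an~\cite{RR}. They found that, for a quadratic string algebra, certain oriented cycles, the gentle pairs, produce non-zero cup products and brackets of Witt type.

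For general monomial algebras there are formulae at the level of cochains~\cite{RR2,ALOS} and some structural results. Green, Snashall and Solberg~\cite{GSS} proved that $\HH^*(A)$ modulo nilpotence is finitely generated of Krull dimension at most one, and this quotient was computed for stacked monomial algebras in~\cite{GS}. Dotsenko, G\'elinas and Tamaroff~\cite{DGT} proved that the finite generation conditions of Snashall and Solberg hold exactly when $A$ is Gorenstein. Artenstein, Letz, Oswald and Solotar~\cite{ALOS} proved that the cup product vanishes in positive degrees if $Q$ has no oriented cycles, as conjectured in~\cite{Bu}.

The aim of this paper is to describe the structure with no hypothesis on the quiver or on the monomial relations. Let $\m$ be the ideal of $\HH^*(A)$ formed by the radical of the centre and the classes of positive degree, and define the {\bf socles}
\[S_r=\{\xi\in\m:\ \xi\,\m^r=0\}.\]
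By a {\bf cycle} we mean an oriented cycle which is not a proper power, taken up to rotation; usually there are infinitely many. The fundamental group of $Q$ gives a decomposition
\[\m=D\oplus B\oplus\bigoplus_c H_c ,\]
where $D=H^1(Q,k)$, the classes in $H_c$ insert or delete turns around the cycle $c$, and $B$ collects the remaining ones. Unrolling $c$ gives a Nakayama algebra $N_c$ and a restriction map $\rho_c:D\oplus H_c\to\HH^*(N_c)$.

\medskip
{\bf Theorem} (Theorem \ref{reduction}) {\it Let $A$ be a monomial algebra. Then $B\m=0$, and $H_cH_{c'}\m=0$ for $c\ne c'$. A product of three classes in $D\oplus H_c$, not all in $D$, depends only on their restrictions to $N_c$.}
\medskip

The algebra $N_c$ determines two positive integers $e$ and $L$, see Section~\ref{nak}. If $N_c$ is self-injective, they are its number of vertices and its Loewy length.

\medskip
{\bf Theorem} (Theorem \ref{structure}) {\it Let $\car k=0$ and let $A$ be a monomial algebra. Only finitely many $H_c$ have non-zero image in the Gerstenhaber algebra $\HH^*(A)/S_4$, and products and brackets between different images vanish. Each image has a basis of elements $u_\lambda$ of degree $2n$ and $v_\lambda$ of degree $2n+1$, indexed by some of the pairs $\lambda=(n,s)$ with $0\le nL+se<L$. For $\mu=(n',s')$,
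\begin{gather*}
u_\lambda u_\mu=u_{\lambda+\mu},\qquad u_\lambda v_\mu=v_{\lambda+\mu},\qquad v_\lambda v_\mu=0,\\
[u_\lambda,u_\mu]=0,\qquad [v_\lambda,u_\mu]=s'u_{\lambda+\mu},\qquad [v_\lambda,v_\mu]=(s'-s)v_{\lambda+\mu}.
\end{gather*}}

Thus the formulae found in~\cite{RR} are universal. The quotient has bounded dimension in each degree, although $\dim\HH^n(A)$ may grow exponentially. It retains every class that occurs in a non-zero product of five elements of $\m$, nilpotent or not. We also prove that in characteristic zero any product of three classes of odd degree vanishes (Corollary~\ref{odd}).

Finally we introduce {\bf stable} cycles (Definition~\ref{stable}), which extend gentle pairs to relations of any length.

\medskip
{\bf Theorem} (Theorem \ref{nil}) {\it A monomial algebra has finitely many stable cycles $c_1,\dots,c_r$, and there are integers $a_i\ge1$ such that $\HH^{\ev}(A)$ modulo nilpotence is the subalgebra $k\oplus\bigoplus_i z_i^{a_i}k[z_i]$ of $k[z_1,\dots,z_r]/(z_iz_j:i\neq j)$.}
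\medskip

The first theorem contains the vanishing theorem of~\cite{ALOS}, and the last one makes the theorem of~\cite{GSS} explicit when $\car k\neq2$. Example~\ref{sharp} shows that neither the first theorem nor Corollary~\ref{odd} holds for products of two classes. We do not describe the bracket inside $S_4$, and we do not know whether a smaller socle would do in the second theorem.

Several tools come from elsewhere. Decomposing cup products along conjugacy classes goes back to~\cite{SW,W}, and the twisted commutativity that we use appears in~\cite{HLL,BW}. The idea of extracting vanishing from commutativity is used in~\cite{BW,ALOS}. Our main step is to iterate twisted commutativity on a tree, which pushes the supports of two cocycles apart.

Section 2 contains the terminology and the combinatorics of cycles. In Section 3 we decompose the cohomology groups and compute what we need for Nakayama algebras. In Section 4 we study the cup product and the Lie bracket and prove the theorems above.

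\section{Preliminaries}

\subsection{Quivers, relations and the universal cover}

From now on $A=kQ/I$ is monomial and $E=kQ_0$. Paths are oriented and are composed from left to right. Let $T$ be the universal cover of $Q$. Its underlying graph is a locally finite tree, on which the free group $G=\pi_1(Q)$ acts freely. We write $x\le y$ if there is a path in $T$ from $x$ to $y$, and we denote this path by $[x,y]$. We say that it lies in $I^n$ if its image in $Q$ does. We write $x\preceq y$ if $x\le y$ and $[x,y]\notin I$.

We use the following standard facts, see~\cite{S}. Every $g\neq1$ in $G$ acts by translation on a unique line $X_g$, its {\bf axis}. If $p$ is the projection of a vertex $y$ on $X_g$, the geodesic from $y$ to $gy$ passes through $p$ and $gp$. The centralizer $Z(g)$ is infinite cyclic and is the stabilizer of $X_g$, so commutation is an equivalence relation on $G\setminus\{1\}$. If $g$ and $h$ do not commute, only finitely many vertices lie within a given distance of both axes.

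We call $g\ne 1$ {\bf positive} if all the arrows of $X_g$ point in the direction of the translation, {\bf negative} if $g^{-1}$ is positive, and {\bf mixed} otherwise.

\begin{lemma}\label{tree}
Let $g\ne1$, $x\le y$ and $x\le gy$. Let $q$ be the last common vertex of $[x,y]$ and $[x,gy]$. Then $q\in X_g$, and
\begin{itemize}
\item[(a)] if $g$ is positive, then $[q,gq]\subset[x,gy]$;
\item[(b)] if $g$ is negative, then $[q,g^{-1}q]\subset[x,y]$;
\item[(c)] if $g$ is mixed, then $q\neq y$ and $q\ne gy$.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic from $y$ to $gy$ runs against the arrows up to $q$ and along them afterwards. If $y\ne p$, the edge by which it reaches $p$ and the edge by which it leaves $gp$ are translates of each other, traversed in opposite senses. So in all cases $q$ lies between $p$ and $gp$. It equals $p$ exactly when $g$ is positive, and $gp$ exactly when $g$ is negative.
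\end{proof}

\subsection{The Nakayama algebra of a cycle}\label{nak}

Let $c$ be a cycle of length $\ell$. Lift it to an oriented line $X\subset T$, and let $t$ be the positive generator of the stabilizer of $X$. We identify the vertices of $X$ with $\Z$, so that $tx=x+\ell$. Every positive or negative element of $G$ is conjugate to $t^s$ for a unique $c$ and a unique $s\ne0$. Two translates of $X$ sharing $\ell$ consecutive arrows coincide, because their positive generators agree on a vertex.

The quiver $X/\langle t\rangle$, bound by the paths lying in $I$, defines the Nakayama algebra $N_c$. Following Gustafson~\cite{Gu}, let $F(x)$ be the least $y\in X$ such that $[x,y]\in I$. The map $F$ is non-decreasing and commutes with $t$.

A vertex of $X$ is {\bf marked} if its class in $\Z/\ell$ is periodic under $F$. For $r\ge\ell$ the set of marked vertices is $F^r(\Z)$, and $F$ restricts to an increasing bijection of this set. Hence, listing the marked vertices as $\dots<m_0<m_1<\cdots$, there are $e,L\ge1$ with
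\[t\,m_i=m_{i+e},\qquad F(m_i)=m_{i+L}.\]
We call $c$ {\bf regular} if $F(m+1)>F(m)$ for every marked vertex $m$.

An {\bf index} is a pair of integers $\lambda=(n,s)$ with $n\ge0$. We put
\[F_\lambda=t^sF^n,\qquad j(\lambda)=nL+se,\qquad \lambda^{\pm}=(n\pm1,s),\]
so that $F_\lambda(m_i)=m_{i+j(\lambda)}$. We say that $\lambda$ is {\bf connected} if $F_\lambda(x+1)<F(x)$ for all $x$, and {\bf good} if moreover $F_\lambda\ge\id$.

\begin{lemma}\label{index}
Let $\lambda$ be an index and let $j=j(\lambda)$.
\begin{itemize}
\item[(a)] If $j>0$, then $F_\lambda(x)>x$ for all $x$. If $j<0$, then $F_\lambda(x)<x$ for all $x$.
\item[(b)] If $j=0$ and $\lambda\ne(0,0)$, then $F_\lambda\ge\id$ if and only if $c$ is regular.
\item[(c)] The index $\lambda$ is connected if $j\le L-2$, and it is not connected if $j\ge L$.
\item[(d)] If $\lambda$ is not connected and $j(\mu)\ge0$, then $\lambda+\mu$ is not connected.
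\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from monotonicity, placing $x$ between consecutive marked vertices.

In (b) we have $n\ge1$. If $F(m+1)=F(m)$ with $m$ marked, then $F_\lambda(m+1)=m$. If $c$ is regular, $F_\lambda$ preserves each interval $(m_i,m_{i+1}]$. Were $F_\lambda(x)<x$ for some $x$ in it, the iterates of $F_\lambda(x)$ would stay in $(m_i,m_{i+1})$. This is impossible, since they are eventually marked.

For (d) we may assume that $j=L-1$ and $j(\mu)=0$. If $F_\lambda(x+1)\ge F(x)$ and $m_i\le x<m_{i+1}$, both sides equal $m_{i+L}$, and this vertex is fixed by $F_\mu$.
\end{proof}

\begin{definition}\label{stable}
A cycle is {\bf stable} if $L\ge2$ and, for every vertex $x$ of $T$, each of the sets $\{i: x\preceq m_i\}$ and $\{i: m_i\preceq x\}$ is either empty or has $L$ elements.
\end{definition}

These sets always consist of at most $L$ consecutive integers. Up to translation by $t$, only finitely many vertices have to be checked. Taking $x=m_0+1$ shows that a stable cycle is regular.

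\begin{example}
Let $I$ be quadratic, and suppose that any two consecutive arrows of $X$ form a relation. Then every vertex of $X$ is marked and $L=2$. The cycle is stable exactly when no relation consists of an arrow of $X$ and an arrow outside $X$. This is the condition defining gentle pairs in~\cite{RR}.
\end{example}

\section{Hochschild cohomology groups}

\subsection{Cochains on the universal cover}

An {\bf $n$-sequence} is a tuple $(x_0,\dots,x_n)$ of vertices of $T$ with $x_{i-1}\preceq x_i$ for all $i$. For $g\in G$, let $C^n(g)$ be the space of $k$-valued functions on $n$-sequences that vanish unless $x_0\preceq gx_n$. We extend them by zero to all tuples. Formulae for an element of $C^n(g)$ are always meant on sequences with $x_0\preceq gx_n$. The differential is
\[\delta\varphi(x_0,\dots,x_{n+1})=\sum_i(-1)^i\varphi(x_0,\dots,\widehat{x_i},\dots,x_{n+1}),\]
and each $w\in G$ gives by translation an isomorphism $C(g)\to C(wgw^{-1})$.

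We compute $\HH^*(A)$ with the complex $\Hom_{E-E}(A^{\otimes_E n},A)$. Given a cochain $\varphi$, let $\varphi_g(x_0,\dots,x_n)$ be the coefficient of $[x_0,gx_n]$ in $\varphi([x_0,x_1]\otimes\dots\otimes[x_{n-1},x_n])$. This identifies Hochschild cochains with families $\varphi_g\in C(g)$ such that $w\varphi_g=\varphi_{wgw^{-1}}$. Therefore
\[\HH^*(A)=\bigoplus_{g}H^*\bigl(C(g)^{Z(g)}\bigr),\]
where $g$ runs over the conjugacy classes. We call $g$ the {\bf weight} of its summand. A class or a cochain is {\bf homogeneous} if it has a single degree and a single weight.

Let $B$ be the sum of the summands of mixed weight, and let $H_c$ be the sum of those of weight $t^s$, $s\ne0$. A class of weight $t^s$ and degree $2n$ or $2n+1$ has {\bf index} $(n,s)$, and we write $j(\xi)$ for the value of $j$ on the index of $\xi$. Restricting the components $\varphi_{t^s}$ to sequences in $X$ is a surjective map of complexes. It induces the map $\rho_c$ to $\HH^*(N_c)$.

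Let $C_f(g)\subset C(g)$ be the subcomplex of functions with finite support. For $\gamma\in C_f(g)$, the sum $\Tr\gamma=\sum_{w\in G}w\gamma$ is a Hochschild cochain, and $\Tr$ commutes with $\delta$. We call a class a {\bf transfer} if it is represented by $\Tr\gamma$ for a cocycle $\gamma$.

Let $g\ne1$ and let $\tau$ generate $Z(g)$. If an $n$-sequence satisfies $x_0\preceq gx_n$, the distance from $x_n$ to $gx_n$ is bounded in terms of $n$. Hence the elements of $C^n(g)$ are supported within a bounded distance of $X_g$, and so on finitely many $\tau$-orbits of sequences. This gives an exact sequence of complexes
\begin{equation}\label{wang}
0\longrightarrow C_f(g)\xrightarrow{\ \tau-1\ }C_f(g)\xrightarrow{\ \Tr\ }C(g)^{Z(g)}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{mixed}
If $g$ is mixed, then $H^*(C_f(g))$ is a free $k[\tau^{\pm1}]$-module and every class of weight $g$ is a transfer.
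\end{lemma}

\begin{proof}
To a sequence with $x_0\preceq gx_n$ attach the vertex $q$ of Lemma~\ref{tree} for $x=x_0$, $y=x_n$. By part (c) of that lemma, $q$ does not change when the sequence is prolonged. So $C_f(g)$ is a direct sum of subcomplexes indexed by $q$, and $\tau$ permutes them freely. The second claim follows from \eqref{wang}.
\end{proof}

\subsection{A small resolution}\label{small}

We use a well-known non-minimal relative of Bardzell's resolution, compare~\cite{BK,CQ}. Put $I_n=I^n/I^{n+1}$. Since $kQ$ is hereditary, $I_n$ is projective as a left and as a right $A$-module, and $I_n\otimes_AI_{n'}=I_{n+n'}$. There is an exact sequence
\[0\to I_1\to A\otimes_EkQ_1\otimes_EA\to A\otimes_EA\to A\to0,\]
whose first map sends $\alpha_1\cdots\alpha_r$ to $\sum_i\alpha_1\cdots\alpha_{i-1}\otimes\alpha_i\otimes\alpha_{i+1}\cdots\alpha_r$. Tensoring on the right with each $I_n$ and splicing, we get a projective bimodule resolution with
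\[P_{2n}=A\otimes_EI_n,\qquad P_{2n+1}=A\otimes_EkQ_1\otimes_EI_n .\]
Like the bar resolution it is graded by paths, so it computes the same weight decomposition. A cochain of trivial weight sends each generator to a multiple of its underlying path, and in degrees $\ge2$ this path lies in $I$. Hence the summand of trivial weight is $H^*(Q,k)=k\oplus D$, and
\[\m=D\oplus B\oplus\bigoplus_cH_c,\qquad D^2=0 .\]
A class $d\in D$ is represented by a derivation that multiplies each arrow by a scalar. On $T$ this cocycle is $\delta\vartheta$ for a function $\vartheta\in C^0(1)$. Let $d(c)$ be the sum of the scalars along $c$. Then $[d,\xi]=s\,d(c)\,\xi$ for $\xi$ of weight $t^s$.

The cocycles of degree $2n$ are the bimodule maps $I_n\to A$. Those of weight $g$ correspond to the $Z(g)$-invariant functions $\beta$ on the paths of $T$ lying in $I^n$ such that
\begin{equation}\label{even}
\begin{aligned}
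&\beta([x,y])=0&&\text{unless }x\preceq gy,\\
&\beta(W)=\beta([x',y'])&&\text{if }W\subset[x',y']\text{ and }x'\preceq gy'.
\end{aligned}
\end{equation}
Up to sign, the exact sequence above represents the $2$-cocycle with values in $I_1$ that sends a pair of non-zero paths $(p,q)$ to $pq$ if $pq\in I$, and to zero otherwise. Its $n$-fold splice represents the $n$-th cup power of this cocycle. Thus we may fix the signs so that $\beta$ corresponds to the cocycle
\begin{equation}\label{bar}
(x_0,\dots,x_{2n})\longmapsto
\begin{cases}\beta([x_0,x_{2n}])&\text{if }[x_{2i-2},x_{2i}]\in I\text{ for }1\le i\le n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The same construction applied to $T$ shows that \eqref{bar} is a cocycle in $C(g)$ for every function satisfying \eqref{even}, invariant or not.

\begin{lemma}\label{large}
Every even class in $H_c$ of index $\lambda=(n,s)$, with $n\ge1$ and $j(\lambda)\ge L$, is a transfer.
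\end{lemma}

\begin{proof}
Let $\beta$ represent the class and put $g=t^s$. For $W=[x,y]$, let $p(W)$ be the projection of $gy$ on $X$. Let $W\subset W'=[x',y']$ be paths on which $\beta$ does not vanish. We claim that no marked vertex $m$ satisfies $p(W)<m\le p(W')$.

Otherwise $y$ and $y'$ have different projections. Since $W$ meets $X$, this forces $y\in X$. Moreover $x\preceq m$, because $x'\le x\le m\le gy'$. So the first of the $n$ factors of $W\in I^n$ ends beyond $m$, and $y\ge F^{n-1}(m)$. Then $p(W)=gy\ge F_{\lambda^-}(m)\ge m$, a contradiction.

Hence the restriction of $\beta$ to the paths with $m_0\le p(W)<m_0+\ell$ still satisfies \eqref{even}. It has finite support, and its translates by $\langle t\rangle$ add up to $\beta$.
\end{proof}

\subsection{Computations for Nakayama algebras}

Fix a cycle $c$ and let $N=N_c$. Denote by $H^{\ev}_\lambda$ and $H^{\od}_\lambda$ the spaces of even and odd classes of index $\lambda=(n,s)$ in $\HH^*(N)$. The bimodules $P_{2n}$ and $P_{2n+1}$ have free generators corresponding to the paths $[x,F^n(x)]$ and $[x,F^n(x+1)]$, for $x\in\Z/\ell$. So the even and odd cochains of index $\lambda$ are the $\ell$-periodic functions on $\Z$ supported, respectively, on
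\[Y^{\ev}_\lambda=\{x:x\le F_\lambda(x)<F(x)\},\qquad Y^{\od}_\lambda=\{x:x\le F_\lambda(x+1)<F(x)\}.\]
The differentials of an even cochain $\beta$ and an odd cochain $\theta$ are
\[\delta\beta(x)=\beta(x+1)-\beta(x)\quad(x\in Y^{\od}_\lambda),\qquad
\delta\theta(x)=\sum_{x\le y<F(x)}\theta(y)\quad(x\in Y^{\ev}_{\lambda^+}).\]

If $F_\lambda\ge\id$, then $x\in Y^{\od}_\lambda$ implies $x,x+1\in Y^{\ev}_\lambda$. In this case the characteristic function of $Y^{\ev}_\lambda$ is a cocycle, and we denote its class by $\chi_\lambda$. The corresponding function in \eqref{even} equals $1$ whenever $x\preceq t^sy$. By \eqref{bar} we have $\chi_\lambda\chi_\mu=\chi_{\lambda+\mu}$.

Let $\eps\in H^{\od}_{(0,0)}$ be the class of the characteristic function of $\ell\Z$, so that $\rho_c(d)=d(c)\eps$ for $d\in D$. A bimodule map $I_n\to N$ lifts to the resolution by tensoring with the identity. Hence $\eps\chi_\lambda$ is represented, up to sign, by the characteristic function of $\ell\Z\cap Y^{\od}_\lambda$.

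\begin{lemma}\label{groups}
Let $\lambda=(n,s)$ and $j=j(\lambda)$.
\begin{itemize}
\item[(a)] $H^{\ev}_\lambda=0$ unless $0\le j\le L$. It also vanishes if $c$ is regular, $j=L$ and $n\ge1$.
\item[(b)] If $\lambda$ is good, then $\chi_\lambda$ and $\eps\chi_\lambda$ are bases of $H^{\ev}_\lambda$ and $H^{\od}_\lambda$, and there are no non-zero even coboundaries of index $\lambda$.
\item[(c)] If $\lambda$ is connected but not good, then $H^{\ev}_\lambda=0$.
\item[(d)] If $\lambda$ is not connected, then $H^{\ev}_\lambda$ consists of transfers. If moreover $F_\lambda\ge\id$, then $H^{\od}_\lambda=0$.
\item[(e)] If $\car k=0$, then $H^{\od}_\lambda=0$ unless $0\le j\le L-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In these cases $Y^{\ev}_\lambda$ is empty. For the last one, use $F_\lambda=F_{\lambda^-}F\ge F$.

(b) Here $Y^{\ev}_\lambda=Y^{\od}_\lambda=\Z$. The set $Y^{\ev}_{\lambda^+}$ is empty because $FF_\lambda\ge F$. The set $Y^{\od}_{\lambda^-}$ is empty because $x\le F_{\lambda^-}(x+1)$ implies $F(x)\le F_\lambda(x+1)$. We are left with the cochain complex of a circle.

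(c) A cocycle satisfies $\beta(x)=\beta(x+1)$ for all $x$: if $x\notin Y^{\od}_\lambda$, then $F_\lambda(x+1)<x$ and both values are zero. Since $Y^{\ev}_\lambda\ne\Z$, we get $\beta=0$.

(d) Choose $x$ with $F_\lambda(x+1)\ge F(x)$. No cocycle condition links $x$ with $x+1$. So the restriction of an even cocycle to $(x,x+\ell]$ is a cocycle with finite support, which proves the first claim. If $F_\lambda\ge\id$, the even differential is the coboundary of a proper subgraph of a circle, and so it is onto.

(e) The case $j\ge L$ follows from (d). Let $j<0$, so that $Y^{\od}_\lambda=\{x:F_\lambda(x+1)=x\}$. Write a cocycle as $\theta(x)=\Theta(x+1)-\Theta(x)$, with $\Theta(x+\ell)=\Theta(x)+\sigma$ for a scalar $\sigma$.

We have $\Theta(F(x))=\Theta(x)$ for all $x$. Indeed, for $x\in Y^{\ev}_{\lambda^+}$ this is the cocycle condition. Otherwise $F_\lambda(F(x))<x$, and then $[x,F(x))$ does not meet $Y^{\od}_\lambda$. It follows that $\Theta F_\lambda=\Theta+s\sigma$, so $\theta$ has the constant value $-s\sigma$ on $Y^{\od}_\lambda$. For $x\in Y^{\od}_\lambda$, the difference $\Theta(F(x))-\Theta(x)=0$ is a positive integer times this value. Hence $\theta=0$.
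\end{proof}

\section{Gerstenhaber algebra}

\subsection{Formulae for the cup product and the Lie bracket}

For $\varphi\in C^n(g)$ and $\psi\in C^{n'}(h)$, define $\varphi\cup\psi\in C(gh)$ and $\psi\circ_i\varphi\in C(hg)$ by
\begin{align*}
(\varphi\cup\psi)(x_0,\dots,x_{n+n'})&=\varphi(x_0,\dots,x_n)\,\psi(x_n,\dots,x_{n+n'}),\\
(\psi\circ_i\varphi)(x_0,\dots,x_{r})&=\varphi(x_{i-1},\dots,x_{i-1+n})\,\psi(x_0,\dots,x_{i-1},gx_{i-1+n},\dots,gx_r),
\end{align*}
where $r=n+n'-1$. Put $\psi\circ\varphi=\sum_i(-1)^{(i-1)(n-1)}\psi\circ_i\varphi$. For Hochschild cochains, the usual operations are given by
\[(\varphi\cup\psi)_w=\sum_{gh=w}\varphi_g\cup\psi_h,\qquad(\psi\circ\varphi)_w=\sum_{hg=w}\psi_h\circ\varphi_g ,\]
and the bracket is the graded commutator of $\circ$. For $\gamma\in C_f(g)$ and a Hochschild cochain $\psi$ we have the finite sum
\begin{equation}\label{projection}
\Tr(\gamma)\cup\psi=\sum_h\Tr(\gamma\cup\psi_h).
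\end{equation}

Gerstenhaber's homotopy formula holds for cochains twisted by automorphisms, see \cite[Corollary 2.5]{HLL}. It is a formal consequence of associativity, and we apply it to the algebra of $T$. For cocycles $\varphi\in C^n(g)$ and $\psi\in C^{n'}(h)$ it reads
\[\pm\delta(\psi\circ\varphi)=\varphi\cup g^{-1}\psi-(-1)^{nn'}\psi\cup\varphi .\]
Writing $\sim$ for ``cohomologous'' and using it twice, we obtain
\begin{equation}\label{twist}
\varphi\cup\psi\ \sim\ (-1)^{nn'}g\psi\cup\varphi\ \sim\ ghg^{-1}\varphi\cup g\psi\ =\ gh\,(g^{-1}\varphi\cup h^{-1}\psi).
\end{equation}
If $\varphi$ or $\psi$ has finite support, then so do the homotopies, and \eqref{twist} holds in $C_f(gh)$.

From now on, homogeneous classes in $\m$ are represented by homogeneous cocycles, and those in $D$ by cocycles of the form $\delta\vartheta$.

\begin{lemma}\label{push}
Let $g\ne1$, let $\gamma\in C_f(g)$ be a cocycle, and let $\psi$ represent a homogeneous class in $\m$.
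\begin{itemize}
\item[(a)] If $h=1$, or if $h$ does not commute with $g$, then $\gamma\cup\psi_h$ and $\psi_h\cup\gamma$ are coboundaries of cochains with finite support.
\item[(b)] Otherwise the class of $\gamma\cup\psi_h$ in $H^*(C_f(gh))$ is fixed by $h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the first step of \eqref{twist} it is enough to treat $\gamma\cup\psi_h$. If $h=1$, then $\gamma\cup\delta\vartheta=\pm\delta(\gamma\cup\vartheta)$. Suppose that $g$ and $h$ do not commute. Since $h\psi_h=\psi_h$, iterating \eqref{twist} gives
\[\gamma\cup\psi_h\sim(gh)^i\,(g^{-i}\gamma\cup\psi_h)\qquad\text{for all }i\ge0 .\]
The support of $g^{-i}\gamma$ moves to infinity along $X_g$, while that of $\psi_h$ stays within a bounded distance of $X_h$. So the right hand side is zero for large $i$.

(b) Here $g\psi_h=\psi_h=h\psi_h$, so the third term of \eqref{twist} is $h(\gamma\cup\psi_h)$.
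\end{proof}

We shall also use two remarks on lengths. A homogeneous cochain changes the length of paths by a fixed amount, which is $s\ell$ in weight $t^s$. For a class in $\m$, this amount is at least $1$ in degree $0$ and at least $-1$ in degree $1$. Recall that the trivial weight occurs only in degrees $0$ and $1$.
\begin{itemize}
\item[(L1)] In a product of three homogeneous classes in $\m$, the terms of trivial weight may be discarded. Indeed, if the total degree is at most $1$, then the product increases lengths.
\item[(L2)] If $\car k=0$, derivations preserve the radical. Hence non-zero classes of negative weight have degree at least $2$, and $[\HH^*(A),\m]\subset\m$. By the Poisson rule, each $S_r$ is then an ideal for both operations.
\end{itemize}

\subsection{Vanishing of the cup product and the Lie bracket}

The {\bf commuting part} of $\varphi\cup\psi$ is the sum of the terms $\varphi_g\cup\psi_h$ with $gh=hg$. It is a Hochschild cocycle if $\varphi$ and $\psi$ are. If $g$ and $h$ do not commute, then $\varphi_g\cup\psi_h$ is supported near both axes, so it has finite support, and the pair $(g,h)$ has trivial stabilizer under conjugation. Hence the remaining terms form a finite sum of transfers $\Tr(\varphi_g\cup\psi_h)$.

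\begin{proposition}\label{triple}
Let $\varphi,\psi,\omega$ represent homogeneous classes $\xi,\eta,\zeta\in\m$.
\begin{itemize}
\item[(a)] The product $\xi\eta$ is congruent to its commuting part modulo $S_1$.
\item[(b)] If $\eta$ has non-trivial weight, then $\xi\eta\zeta$ is represented by the sum of the terms $\varphi_g\cup\psi_h\cup\omega_l$ with $g,l\in Z(h)$ and $ghl\ne1$.
\end{itemize}
\end{proposition}

\begin{proof}
We first note the following consequence of Lemma~\ref{push}(a).
\begin{itemize}
\item[$(*)$] If $h$ and $l$ do not commute, and either $g=1$ or $g$ does not commute with $hl$, then $\Tr(\varphi_g\cup\psi_h\cup\omega_l)$ is a coboundary.
\end{itemize}

(a) Suppose that $g$ and $h$ do not commute. Put $w=gh$ and $\gamma=\varphi_g\cup\psi_h$. By \eqref{projection} we must show that each $\Tr(\gamma\cup\omega_l)$ is a coboundary. By Lemma~\ref{push}(a) and (L1), we may assume that $l$ and $wl$ are non-trivial elements of $Z(w)$. Neither $g$ nor $h$ commutes with $w$. So $h$ does not commute with $l$, and $g$ does not commute with $wl=g(hl)$, hence not with $hl$. Now $(*)$ applies.

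(b) By (a) we may discard the terms with $g\notin Z(h)$. If $g\in Z(h)$ and $l\notin Z(h)$, then $(*)$ applies. We conclude by (L1).
\end{proof}

If $\xi,\eta\in D\oplus H_c$ have weights $t^s,t^{s'}$ with $s+s'\ne0$, then the commuting part of $\xi\eta$ has weight $t^{s+s'}$ and component $\varphi_{t^s}\cup\psi_{t^{s'}}$. So it restricts to $\rho_c(\xi)\rho_c(\eta)$. If $s+s'=0$ and $\car k=0$, both vanish by (L2).

\begin{theorem}\label{reduction}
Let $A$ be a monomial algebra and let $c\neq c'$ be cycles.
\begin{itemize}
\item[(a)] $B\subset S_1$ and $H_cH_{c'}\subset S_1$.
\item[(b)] If $\xi,\eta,\zeta\in D\oplus H_c$ are homogeneous, then $\xi\eta\zeta$ is a homogeneous element of $H_c$ and $\rho_c(\xi\eta\zeta)=\rho_c(\xi)\rho_c(\eta)\rho_c(\zeta)$.
\item[(c)] The product in (b) is zero if one of its factors is in $\Ker\rho_c$. In particular, $H_c\cap\Ker\rho_c\subset S_2$.
\item[(d)] Let $\car k=0$. Then $[H_c,H_{c'}]\subset S_2$. If $\xi,\eta\in H_c$ have weights $t^s,t^{s'}$ with $s+s'\ne0$, then the component of $[\xi,\eta]$ in $H_c$ restricts to $[\rho_c(\xi),\rho_c(\eta)]$, and its other components lie in $S_2$.
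\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{mixed}, a class of mixed weight $g$ is represented by some $\Tr\gamma$. By \eqref{projection} and Lemma~\ref{push}(a), we only have to consider $\gamma\cup\psi_h$ with $1\ne h\in Z(g)$. If $gh\ne1$, its class is fixed by $h$ and lies in a free $k[\tau^{\pm1}]$-module, so it is zero. If $gh=1$, its transfer has trivial weight. It also has degree at least $2$, because mixed weights do not occur in degree $0$, so it is a coboundary. The second inclusion follows from Proposition~\ref{triple}(a), since the commuting part is empty.

(b) As $D^2=0$, we may assume that $\eta\in H_c$ and apply Proposition~\ref{triple}(b).

(c) Suppose first that $\eta\in H_c\cap\Ker\rho_c$, of weight $h\in\langle t\rangle$. We may choose $\psi$ so that $\psi_h$ vanishes on all sequences in $X$. By Proposition~\ref{triple}(b), it is enough to show that $\varphi_g\cup\psi_h\cup\omega_l$ is a coboundary in $C(ghl)^{\langle t\rangle}$ for $g,l\in\langle t\rangle$.

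If $g\ne1$, Lemma~\ref{tree} shows that $\varphi_g$ is supported on sequences whose underlying path meets $X$. If $g=1$, we replace $\varphi_1=\delta\vartheta$ by $\delta(\vartheta\pi)$, where $\pi$ is the projection onto $X$. This cocycle has the same support property, and the change is harmless because $\vartheta-\vartheta\pi$ is $t$-invariant. The same applies to $\omega_l$. Hence, in any sequence on which the two outer factors are non-zero, the middle block lies on a path between two vertices of $X$. It is therefore contained in $X$, where $\psi_h$ vanishes.

If the factor in $\Ker\rho_c$ is $\xi=d\in D$, we may assume that $\eta\in H_c$. Then $d(c)=0$, so $\vartheta$ is $t$-invariant and the product is again a coboundary. The last claim of (c) now follows from (a).

(d) Let $\xi\in\m$ and $\eta\in H_c$ be homogeneous, and let $\kappa\in H_{c'}\m$. Then $\eta\kappa=0$, so $[\xi,\eta]\kappa=\pm\eta[\xi,\kappa]$. By (a) and (b), the left hand side lies in $H_{c'}$ and the right hand side lies in $\eta\,\m^2\subset H_c$. Hence
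\begin{equation}\label{poisson}
[\m,H_c]\,H_{c'}\,\m=0\qquad\text{whenever }c\ne c' .
\end{equation}
Since $\m^2=\sum_{c''}H_{c''}\m$, this gives $[H_c,H_{c'}]\subset S_2$. If $\xi,\eta\in H_c$ and $s+s'\ne0$, then $[\xi,\eta]$ changes lengths, so it has no component of trivial weight. By (a) and \eqref{poisson}, its components outside $H_c$ lie in $S_2$.

It remains to prove the following. Let $g,h$ be conjugate to non-zero powers of $t$, let $1\ne hg\in\langle t\rangle$, and let $\psi_h\circ_i\varphi_g$ be non-zero on a sequence in $X$ from $x$ to $y$. Then $g,h\in\langle t\rangle$.

We have $x\le y$, $x\le gy$ and $x\le hgy$. If $g$ is negative, then $[x,y]\subset X$ contains $\ell$ consecutive arrows of $X_g$ by Lemma~\ref{tree}, so $X_g=X$. If $h$ is positive, the path $[x,hgy]$ shows in the same way that $X_h=X$. Finally let $g$ be positive and $h$ negative. Let $q$ and $q'$ be the last vertices that $[x,gy]$ shares with $[x,y]$ and with $[x,hgy]$. Then $[x,gy]$ contains $J=[q,gq]\subset X_g$ and $J'=[q',h^{-1}q']\subset X_h$. If $q<q'$, then $q=y$ and $J'\subset J$. If $q'<q$, then $q'=hgy$ and $J\subset J'$. If $q=q'$, one of them again contains the other. So $X_g=X_h$, and this line is $X_{hg}=X$.
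\end{proof}

If $Q$ has no oriented cycles, then $\m=D\oplus B$, and (a) gives $\m^2=0$. This is the main theorem of~\cite{ALOS}.

By (a) and (b), multiplication by a product of two homogeneous elements of $\m$ sends distinct homogeneous components of a class to distinct homogeneous components. Hence $S_2$ is spanned by homogeneous classes, and so is $S_4=\{\xi\in\m:\xi\m^2\subset S_2\}$.

\begin{lemma}\label{transfer}
Let $\car k=0$. Let $\xi\in H_c$ and $\eta\in D\oplus H_c$ be homogeneous of weights $t^s$ and $t^{s'}$, let $\xi$ be a transfer, and let $r$ be the degree of $\xi\eta$. If $s+s'=0$, or if all classes of degree $r-1$ and weight $t^{s+s'}$ are transfers, then $\xi\eta=0$.
\end{lemma}

\begin{proof}
By \eqref{projection}, Lemma~\ref{push} and (L2), we may assume that $s'\ne0\ne s+s'$ and that $\xi\eta=\Tr\kappa$, where $\kappa\in H^r(C_f(t^{s+s'}))$ is fixed by $t^{s'}$. By \eqref{wang} and the hypothesis, $t-1$ is injective on this group. So $\sum_{0\le i<|s'|}t^i\kappa=0$, and applying $\Tr$ gives $|s'|\,\xi\eta=0$.
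\end{proof}

\begin{corollary}\label{odd}
If $\car k=0$ and $A$ is monomial, then the product of any three classes of odd degree is zero.
\end{corollary}

\begin{proof}
By Theorem~\ref{reduction} we may assume that the classes are homogeneous elements of $D\oplus H_c$ with non-zero restrictions. Their indices $\lambda,\mu,\nu$ then have $j\ge0$, by Lemma~\ref{groups}(e). The commuting part of the product of the first two is even, of index $(\lambda+\mu)^+$. It is zero if its weight is trivial, and otherwise it is a transfer by Lemma~\ref{large}. The same holds for all even classes of index $(\lambda+\mu+\nu)^+$. Now apply Lemma~\ref{transfer}.
\end{proof}

\subsection{The structure for Nakayama algebras}

In this section $\car k=0$, and $\m$ and $S_2$ refer to $N=N_c$. Under multiplication the values of $j$ add up, except that they increase by a further $L$ when both factors are odd.

If $L\ge2$, let $\Lambda$ be the self-injective Nakayama algebra with $e$ vertices and Loewy length $L$. We have $m_i\preceq m_{i'}$ exactly when $0\le i'-i<L$. So restriction to sequences of marked vertices defines a morphism of Gerstenhaber algebras
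\[R:\HH^*(N)\to\HH^*(\Lambda).\]
It preserves indices and $\eps$. By \eqref{bar} it also preserves the classes $\chi_\lambda$.

\begin{lemma}\label{commute}
Let $\lambda,\mu$ be good and let $\nu=(\lambda+\mu)^-$. If $\nu$ is good or $j(\nu)<0$, then $[\chi_\lambda,\chi_\mu]=0$.
\end{lemma}

\begin{proof}
The bracket lies in $H^{\od}_\nu$, and $j(\nu)\le L-2$. By Lemma~\ref{groups}(e) we may assume that $\nu$ is good, and then $L\ge2$. By Lemma~\ref{groups}(b), $R$ is injective on $H^{\od}_\nu$, so we may assume that $N=\Lambda$.

The cocycles \eqref{bar} for $\chi_\lambda$ and $\chi_\mu$ are now invariant under all translations of $\Z$. So they come from $k[x]/(x^L)$, and it is enough to treat this algebra. There every class $\chi$ is a monomial in $\chi_{(0,1)}$ and $\chi_{(1,-L)}$. The brackets between these two classes have negative degree or $j<0$, so they vanish.
\end{proof}

Let $\W=k[u,z^{\pm1}]\otimes\bigwedge(\eps)$ be the Gerstenhaber algebra with $u,z,\eps$ in degrees $2,0,1$, with $[\eps,z]=z$, and with all other brackets between generators equal to zero. We give $u^nz^s$ and $\eps u^nz^s$ the index $(n,s)$.

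\begin{proposition}\label{nakayama}
The Gerstenhaber algebra $\HH^*(N)/S_2$ is isomorphic to a subquotient of $\W$ spanned by monomials with $0\le j\le L-1$. The isomorphism preserves degrees, indices and $\eps$. An even homogeneous class in $\m\setminus S_2$ is a multiple of $\chi_\lambda$ with $\lambda$ good.
\end{proposition}

\begin{proof}
Let $\xi$ be an even class whose index is not connected, and let $\eta\in\m$ be homogeneous. Lemmas~\ref{index}(d), \ref{groups} and~\ref{transfer} give:
\begin{itemize}
\item[(1)] $\xi\eta=0$ if $\eta$ is odd;
\item[(2)] $\xi\eta=0$ if $\eta$ is even and $j(\xi)+j(\eta)\ne L$.
\end{itemize}
In (1), the preceding group is even of non-connected index. In (2), either the product has $j>L$, or the preceding group has $j<0$. We distinguish three cases.

\smallskip
{\it Case 1: $c$ is regular.} Suppose that $\xi$ is as above and that $\xi\eta\zeta\ne0$, with $\eta,\zeta\in\m$ homogeneous. Then $\eta$ and $\zeta$ are even, $j(\xi)+j(\eta)=L$ and $j(\zeta)=0$. Thus $\zeta$ has positive degree, which contradicts Lemma~\ref{groups}(a). So $\xi\in S_2$.

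By Lemmas~\ref{index} and~\ref{groups}, the quotient $\HH^*(N)/S_2$ is therefore spanned by the $\chi_\lambda$ and $\eps\chi_\lambda$ with $\lambda$ good. By Lemma~\ref{commute}, the assignment $u^nz^s\mapsto\chi_{(n,s)}$, $\eps\mapsto\eps$ is a morphism of Gerstenhaber algebras from the part $j\ge0$ of $\W$ onto this quotient.

For $N=\Lambda$ the good indices are those with $0\le j\le L-2$. None of the corresponding classes lies in $S_2$, since their products with $\chi_{(e,-L)}^2$ are non-zero.

\smallskip
{\it Case 2: $c$ is not regular and $L\ge2$.} Let $K$ be the kernel of the composite of $R$ with the projection of $\HH^*(\Lambda)$ modulo its second socle. It contains all classes with $j\ge L-1$, and no non-zero class with $1\le j\le L-2$. By Case 1 it is enough to show that $K\subset S_2$.

By Lemma~\ref{groups}(c), the non-zero even classes in $\m$ have $j\ge1$. Recall that even classes vanish for $j>L$ and odd ones for $j\ge L$. It follows that an odd class with $j=L-1$ lies in $S_1$, that an even class with $j\ge L-1$ lies in $S_2$, and that a product of three odd classes is zero.

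It remains to treat an odd class $\xi\in K$ with $j(\xi)=0$. In a non-zero product $\xi\eta\zeta$ we may assume that $\eta$ is even. Then $\xi\eta\in K$ is odd with $j\ge1$, hence with $j=L-1$. So it lies in $S_1$, a contradiction.

\smallskip
{\it Case 3: $c$ is not regular and $L=1$.} Every non-zero even homogeneous class in $\m$ has non-connected index and $j\in\{0,1\}$. By (1) it annihilates the odd classes. Among three even classes two have the same $j$, and their product is zero by (2). A product of three odd classes has $j\ge L$ and vanishes. Hence $S_2=\m$.
\end{proof}

\subsection{The structure for monomial algebras}

We return to $A$. By Lemma~\ref{groups}(b), a class $\chi_\lambda$ with $\lambda=(n,s)\neq(0,0)$ good lies in the image of $\rho_c$ if and only if some $t$-invariant function $\beta$ satisfies \eqref{even} for $g=t^s$ and equals $1$ on all paths $[x,y]\subset X$ in $I^n$ with $x\preceq gy$. In this case we say that $\chi_\lambda$ {\bf lifts}. The next lemma holds in any characteristic.

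\begin{lemma}\label{finite}
Only finitely many cycles admit a good index $\lambda\ne(0,0)$ such that $\chi_\lambda$ lifts and either $j(\lambda)\le L-2$ or $L=1$.
\end{lemma}

\begin{proof}
If $\lambda=(0,s)$, then $c^s\notin I$, which holds for finitely many cycles. So assume that $n\ge1$. The length of $[m_{-2L},m_0]$ is at most twice the Loewy length of $A$. Hence there are finitely many possibilities for its image in $Q$ together with the positions of the marked vertices. We show that these data determine $c$.

Suppose that $c'\ne c$ has the same data, and use primes for the objects attached to $c'$. Then $L=L'$, and we may assume that $X$ and $X'$ share this marked segment. Let $b$ be their last common vertex. Since $m_{i+L}=F(m_i)$, the two markings agree up to $b$. Renumber them so that $m_0$ is the last marked vertex $\le b$.

Put $P=F_{\lambda^-}$ on $X$, and define $P'$ on $X'$ similarly. The map $P$ shifts marked vertices by $j(\lambda)-L\in[-L,-1]$. So for $x\in X$ with $m_{-L}\le x\le b+1$, the vertex $P(x)$ lies in the common segment $[m_{-2L},m_0]$. Exchanging $c$ and $c'$ if necessary, we assume that $P(m_0+1)\le P'(m_0+1)$. Let $\beta$ be a lift of $\chi_\lambda$, let $g=t^s$, and put
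\[y_x=F'(P(x))\in X',\qquad W_x=[x,g^{-1}y_x].\]
The path $W_x$ lies in $I^n$, because $g^{-1}P(x)=F^{n-1}(x)$.

We claim that $y_{x+1}<F'(x)$ for $m_{-L}\le x\le b$. If $j(\lambda)\le L-2$ and $m_i\le x<m_{i+1}$, then $y_{x+1}\le F'(m_{i-1})<F'(m_i)\le F'(x)$. If $L=1$, then both indices have $j=0$ and both cycles are regular, and there are three possibilities.
\begin{itemize}
\item If $x<m_0$, then $y_{x+1}\le m_0$ lies in the common segment and equals $F_\lambda(x+1)$. The claim holds because $\lambda$ is connected.
\item If $x=m_0$, then $y_{x+1}\le F'P'(m_0+1)<F'(m_0)$, because $\lambda'$ is connected.
\item If $x>m_0$, then $y_{x+1}\le F'(m_0)<F'(x)$, because $c'$ is regular.
\end{itemize}

For $x=m_{-L}$ we have $y_x=m_{j(\lambda)-L}$, so $W_x\subset X$ and $\beta(W_x)=1$. Suppose that $\beta(W_x)=1$ and $x\le b$. Then $x\le y_x\le y_{x+1}<F'(x)$, so $x\preceq y_{x+1}$. Applying \eqref{even} to $[x,g^{-1}y_{x+1}]$, which contains $W_x$ and $W_{x+1}$, we get $\beta(W_{x+1})=1$. By induction $\beta(W_{b+1})=1$, and so $b+1\le y_{b+1}$. This is impossible, since $b$ and $y_{b+1}$ lie on $X'$ and $b+1$ does not.
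\end{proof}

\begin{theorem}\label{structure}
Let $\car k=0$ and let $A$ be a monomial algebra. Denote by a bar the images in the Gerstenhaber algebra $\HH^*(A)/S_4$.
\begin{itemize}
\item[(a)] There are finitely many cycles $c_1,\dots,c_r$ such that
\[\HH^*(A)/S_4=k\oplus\overline D\oplus\overline H_{c_1}\oplus\dots\oplus\overline H_{c_r}.\]
Products and brackets vanish on $\overline D$ and between different $\overline H_{c_i}$.
\item[(b)] For each $c=c_i$ there are sets $U,V$ of indices $(n,s)$, with $s\ne0$ and $0\le nL+se<L$, and a basis of $\overline H_c$ formed by elements $u_\lambda$ $(\lambda\in U)$ of degree $2n$ and $v_\lambda$ $(\lambda\in V)$ of degree $2n+1$. For basis elements of indices $\lambda=(n,s)$, $\mu=(n',s')$, and for $d\in D$,
\begin{gather*}
u_\lambda u_\mu=u_{\lambda+\mu},\qquad u_\lambda v_\mu=v_{\lambda+\mu},\qquad v_\lambda v_\mu=0,\\
[u_\lambda,u_\mu]=0,\qquad [v_\lambda,u_\mu]=s'u_{\lambda+\mu},\qquad [v_\lambda,v_\mu]=(s'-s)v_{\lambda+\mu},\\
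d\,u_\lambda=d(c)v_\lambda,\qquad d\,v_\lambda=0,\qquad[d,u_\lambda]=s\,d(c)u_\lambda,\qquad[d,v_\lambda]=s\,d(c)v_\lambda .
\end{gather*}
A symbol on the right that is not in the basis stands for zero.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $S_4$ is homogeneous, Theorem~\ref{reduction} gives everything except the finiteness. If $\overline H_c\ne0$, there is a non-zero product of five homogeneous classes in $D\oplus H_c$. By Corollary~\ref{odd}, three of them are even. The product of these three is not in $S_2$, so its restriction to $N_c$ is non-zero. By Proposition~\ref{nakayama}, their restrictions are non-zero multiples of classes $\chi_\lambda$ with $\lambda$ good. By Lemma~\ref{groups}(a), the three values of $j$ add up to at most $L$. If $L\ge2$, one of them is at most $\lfloor L/3\rfloor\le L-2$. So Lemma~\ref{finite} applies.

(b) Let $\bar\rho$ be the composite of $\rho_c$ with the projection of $\HH^*(N_c)$ modulo its second socle. If $\xi\in H_c$ and $\bar\rho(\xi)=0$, then Theorem~\ref{reduction} gives $\xi\m^2\subset H_c\cap\Ker\rho_c\subset S_2$, so $\xi\in S_4$. Hence $\overline H_c$ is a homogeneous quotient of $\bar\rho(H_c)$, which is spanned by monomials of $\W$ by Proposition~\ref{nakayama}. Let $u_\lambda$ and $v_\lambda$ be the non-zero images of $u^nz^s$ and $\eps u^nz^s$.

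The formulae hold in $\W$. By Proposition~\ref{triple}(a) and Theorem~\ref{reduction}(d) they hold in $\HH^*(A)/S_4$, except possibly for brackets with $s+s'=0$. Such a bracket preserves lengths, so it lies in $D\oplus B$. By (L2) it lies in $B$, and we are done, unless it is $[u_\lambda,u_\mu]$ with $\lambda=(1,-s')$ and $\mu=(0,s')$, up to order.

In this last case let $\xi,\eta$ be homogeneous representatives, restricting to $\chi_\lambda,\chi_\mu$. Let $d$ be the component of $[\xi,\eta]$ in $D$. In degree $0$ the relations \eqref{twist} are equalities. So each non-commuting term of $\eta^2$ is fixed by $gh$ and has finite support, and therefore is zero. Thus $\eta^2\in H_c$ restricts to $\chi_\mu^2$. Since $[\xi,\eta^2]=2d\eta$, Theorem~\ref{reduction}(d) and Lemma~\ref{commute} give
\[2d(c)\,\eps\chi_\mu=[\chi_\lambda,\chi_\mu^2]=0 .\]
So $d(c)=0$. By Theorem~\ref{reduction}(c) and \eqref{poisson}, we conclude that $d\in S_2$.
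\end{proof}

\subsection{Non-vanishing of the cup product and the Lie bracket}

We now decide which cycles carry non-nilpotent classes. The characteristic is arbitrary. For a cycle $c$ put
\[\lambda_0=(n_0,s_0)=(e,-L)/\gcd(e,L).\]
The indices with $j=0$ are the non-negative multiples of $\lambda_0$.

\begin{proposition}\label{lifts}
Let $c$ be regular with $L\ge2$. The set of integers $a\ge1$ such that $\chi_{a\lambda_0}$ lifts is non-empty if and only if $c$ is stable. In that case it is an interval $[a_c,\infty)$, and it contains every $a$ with $an_0\ge\ell+2$.
\end{proposition}

\begin{proof}
Write $a\lambda_0=(n,s)$ and $g=t^s$, so that $gm_i=m_{i-nL}$.

{\it Necessity.} Let $\beta$ be a lift. Suppose that $m_1$ is the first marked vertex with $x\preceq m_1$, and that $[x,m_L]\in I$. Then $[x,m_{nL}]\in I^n$, and \eqref{even} gives
\[\beta([x,m_{nL}])=\beta([x,m_{nL+1}])=\beta([m_1,m_{nL+1}])=1 .\]
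Hence $x\preceq gm_{nL}=m_0$, a contradiction. The other condition in Definition~\ref{stable} is symmetric.

{\it Sufficiency.} Let $c$ be stable and $n\ge\ell+2$. For $W=[x,y]\in I^n$, put $\beta(W)=1$ if $x\preceq gy$ and $W$ contains at least $nL+1$ marked vertices, and put $\beta(W)=0$ otherwise. By regularity, $F^r$ maps $(m_i,m_{i+1}]$ to $m_{i+1+rL}$ for $r\ge\ell$. So every path in $X$ that lies in $I^n$ contains $nL+1$ marked vertices.

To check \eqref{even}, let $W\subset W'=[x',y']$ with $x'\preceq gy'$. If $W$ contains $nL+1$ marked vertices, then $x\le gy$ and $\beta(W)=\beta(W')=1$. It remains to show that $W$ contains that many whenever $W'$ does. So let $[m,g^{-1}m]\subset W'$ with $m$ marked. Then $x'\preceq m$ and $g^{-1}m\preceq y'$. Hence, if we write $W$ as a product of $n$ paths in $I$, the break points $q_1<\dots<q_{n-1}$ lie in $[m,g^{-1}m]$.

Let $m_1$ be the first marked vertex $\ge x$. We have $x\preceq m_1$, because either $x\le m$, or $x\in X$ and $L\ge2$. By stability $q_1>m_L$, and so
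\[q_{n-1}\ge F^{n-2}(m_L+1)=m_{(n-1)L+1}.\]
Likewise the last marked vertex $m'$ of $W$ satisfies $m'\preceq y$. By stability, $W$ has at least $L$ marked vertices after $q_{n-1}$. This makes $nL+1$ in all.

{\it The set is an interval.} Let $\beta$ be a lift for $a$. If $n=1$, then $a=1$, and the commuting parts of successive products lift all powers of $\chi_{\lambda_0}$. Let $n\ge2$ and $g_0=t^{s_0}$. Suppose that $W=[x,y]\in I^{n+n_0}$ is contained in a path $W'=[x',y']$ with $x'\preceq gg_0y'$. The parts of $W'$ before and after $X$ are translates of subpaths of $[x',gg_0y']$, so they are not in $I$. Hence the first and last break points $q,q'$ of $W$ lie on $X$, and
\[g_0q'\ge F_{\lambda_0}F^{n-2}(q)\ge F^{n-2}(q).\]
Thus $[x,g_0y]\in I^n$. Therefore we may define $\beta'([x,y])=\beta([x,g_0y])$ if $x\preceq gg_0y$, and $\beta'([x,y])=0$ otherwise. This function inherits \eqref{even} from $\beta$, and it is a lift for $a+1$.
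\end{proof}

\begin{theorem}\label{nil}
A monomial algebra $A$ has finitely many stable cycles $c_1,\dots,c_r$. The quotient of $\HH^{\ev}(A)$ by its nilradical is isomorphic to
\[k\oplus\bigoplus_{i=1}^r z_i^{a_{c_i}}k[z_i]\ \subset\ k[z_1,\dots,z_r]/(z_iz_j:i\ne j),\]
where $z_i$ has degree $2e/\gcd(e,L)$, computed for $c_i$. If $\car k\ne2$, this is the whole ring $\HH^*(A)$ modulo nilpotence. In any characteristic, there is a non-nilpotent class of positive degree if and only if $(Q,I)$ has a stable cycle.
\end{theorem}

\begin{proof}
Finiteness follows from Proposition~\ref{lifts} and Lemma~\ref{finite}.

We next compute $\HH^{\ev}(N_c)$ modulo nilpotence. The syzygies of the simple module at $x$ are supported on the intervals $[F^i(x),F^i(x+1))$ and $[F^i(x+1),F^{i+1}(x))$. For $i\ge\ell$, the vertices $F^i(x)$ and $F^i(x+1)$ are equal or are consecutive marked vertices. So if $L=1$, then $N_c$ has finite global dimension, and its Hochschild cohomology vanishes in high degrees~\cite{H}. If $L\ge2$, Lemmas~\ref{index} and~\ref{groups} show that the even classes with $j>0$ are nilpotent. They also show that the even classes with $j=0$ form the polynomial ring $k[\chi_{\lambda_0}]$ if $c$ is regular, and form $k$ otherwise.

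Define a linear map on $\HH^{\ev}(A)$ that fixes $1$, kills $B$, and sends $\xi\in H_c$ to the class of $\rho_c(\xi)$ modulo nilpotence. Write $z_i$ for the class $\chi_{\lambda_0}$ of $c_i$. By Proposition~\ref{lifts}, the image is the stated algebra. By Theorem~\ref{reduction}, a homogeneous $\xi\in H_c$ is nilpotent if and only if $\rho_c(\xi)$ is. So the kernel is spanned by the homogeneous nilpotent classes, and in particular it contains the even part of $S_2$. The map is therefore multiplicative, by Proposition~\ref{triple}(a). Its image is reduced, so its kernel is the nilradical.

The last two claims hold because the square of any homogeneous class is even, and the square of an odd class is zero if $\car k\neq2$.
\end{proof}

\begin{corollary}
If $\car k=0$ and $(Q,I)$ has a stable cycle, then $\HH^{\od}(A)$ contains linearly independent classes $w_i$, $i\ge0$, with $[w_i,w_{i'}]=(i'-i)w_{i+i'}$.
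\end{corollary}

\begin{proof}
Let $\eta$ lift $\chi_{a_c\lambda_0}$. Let $d\in D$ be the multiple of the length derivation such that $[d,\eta]=\eta$, and put $w_i=d\eta^i$. The formula follows from the Poisson rule and $d^2=0$. The $w_i$ have different degrees, and they are non-zero by Theorem~\ref{reduction}(b) and Lemma~\ref{groups}(b).
\end{proof}

\begin{example}
Every $a\ge1$ occurs as $a_c$. Let $c$ be an oriented cycle with vertices $\Z/\ell$, where $\ell=a+1$. Choose its relations so that $F(0)=2\ell$ and $F(x)=2\ell+x+1$ for $0<x<\ell$. Add an arrow $b$ from a new vertex to the vertex $1$, and the relation $b[1,\ell]$. The marked vertices are the multiples of $\ell$, the cycle is stable with $e=1$ and $L=2$, and $F^n(1)=2n\ell+\min(n+1,\ell)$.

If $n\ge a$, the extension of $\chi_{n\lambda_0}$ by zero satisfies \eqref{even}. If $n<a$, then $b[1,n+1]\notin I$. A lift would then take the value $1$ on $b[1,F^n(1)]$, and hence on its subpath $b[1,(2n-1)\ell]$, where it must vanish. So $\HH^{\ev}(A)$ modulo nilpotence is $k\oplus z^ak[z]$.
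\end{example}

\begin{example}\label{sharp}
Let $\car k\ne2$. Let $Q$ have a vertex with two loops $c,d$, four arrows $b_1,\dots,b_4$ entering it and four arrows $a_1,\dots,a_4$ leaving it. The other ends of these arrows are eight distinct vertices. The non-zero paths in $A$ of positive length are the words $W$ in $c,d$ of length at most $4$, the paths $b_iW$ and $Wa_j$ for such words (possibly empty), and the following paths $b_iWa_j$:
\[\begin{array}{llll}
i=j\in\{1,2\}: & W=cd, \qquad& \{i,j\}=\{1,2\}: & W=ccd,\ cdd,\ cdcd,\\
i=j\in\{3,4\}: & W=dc, & \{i,j\}=\{3,4\}: & W=ddc,\ dcc,\ dcdc.
\end{array}\]
Define $E$-linear derivations of $kQ$, vanishing on the arrows not listed, by
\[\xi(d)=cd,\quad\xi(b_i)=-b_ic\ \ (i=1,2),\qquad\eta(c)=dc,\quad\eta(b_i)=-b_id\ \ (i=3,4).\]
For $i,j\in\{1,2\}$, the only way in which a listed path appears in the image of a path is $cdd\mapsto cdcd$ under $\xi$ and $ccd\mapsto cdcd$ under $\eta$. The indices $3,4$ are symmetric. So $\xi$ and $\eta$ preserve $I$. They define classes $\xi\in H_c\cap\Ker\rho_c$ and $\eta\in H_d\cap\Ker\rho_d$.

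By Section~\ref{small}, $\HH^2(A)$ is the space of bimodule maps $f:I\to A$ modulo restrictions of $E$-linear derivations $\partial:kQ\to A$. Up to sign, $\xi\eta$ is represented by
\[f(\alpha_1\cdots\alpha_r)=\sum_{p<q}\alpha_1\cdots\xi(\alpha_p)\cdots\eta(\alpha_q)\cdots\alpha_r .\]
Write $\langle x,W\rangle$ for the coefficient of a path $W$ in $x$, and put
\[\Psi(f)=\sum_{\{i,j\}=\{1,2\}}\langle f(b_icda_j),b_icdcda_j\rangle-\sum_{i=1,2}\langle f(b_ia_i),b_icda_i\rangle .\]
Define $\Psi'$ in the same way with the indices $3,4$ and with $c,d$ exchanged. On a derivation $\partial$, both $\Psi$ and $\Psi'$ take the value $2\langle\partial c,cdc\rangle+2\langle\partial d,dcd\rangle$. On the map $f$ above, $\Psi=-2$ and $\Psi'=0$. Hence $\xi\eta\ne0$.

So two classes of degree one, attached to different cycles and with zero restrictions, can have a non-zero product. Thus $H_cH_{c'}$ need not vanish in Theorem~\ref{reduction}(a), the socle $S_2$ cannot be replaced by $S_1$ in Theorem~\ref{reduction}(c), and three factors are needed in Corollary~\ref{odd}. By contrast, two odd classes always have zero product for quadratic string algebras when $\car k\ne2$, see~\cite{RR}.
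\end{example}

\end{document}
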